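\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\tK}{\widetilde K}
\newcommand{\ve}{\varepsilon}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Zero-one laws for multi-parameter improvements to Dirichlet's theorem}
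\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Work of Kleinbock, Str\"ombergsson and Yu, completed by Str\"ombergsson and Yu, determines when almost every real $m\times n$ matrix is $\psi$-Dirichlet with respect to one fixed pair of weight vectors. We let the weights vary. We prove that the set of matrices satisfying all but a bounded part of a completely arbitrary family of Dirichlet-type systems has zero or full Lebesgue measure. We find explicit series deciding between the two cases for every family staying logarithmically far from the walls of the parameter cone, and for quasi-decreasing families filling the whole cone. The logarithmic distance is optimal up to a constant factor. As applications we obtain the exact conditions on $\psi$ under which almost every matrix is $\psi$-Dirichlet uniformly over a given compact set of positive weights, for every positive weight, or uniformly over all weights.
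\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix positive integers $m,n$ and put $d=m+n$. Let $\cW$ be the set of \emph{weights} $w=(\alpha,\beta)\in\R_{\ge0}^m\times\R_{\ge0}^n$ with $\sum\alpha_i=\sum\beta_j=1$, and let $\cW^\circ$ consist of the weights with positive entries. The weighted form of Dirichlet's theorem says that for any $A\in M_{m,n}(\R)$, $w\in\cW^\circ$ and $T>1$, the inequalities $|(Aq-p)_i|\le T^{-\alpha_i}$, $|q_j|<T^{\beta_j}$ have a solution. Here and below, a \emph{solution} is a pair $(p,q)\in\Z^m\times(\Z^n\smallsetminus\{0\})$.

To ask for an improvement, take a function $\psi$, defined for large $T$, with $0<\psi(T)<1/T$, and consider
\begin{equation}\label{eq:wsys}
|(Aq-p)_i|<\psi(T)^{\alpha_i}\quad(1\le i\le m),\qquad |q_j|<T^{\beta_j}\quad(1\le j\le n).
\end{equation}
Let $\DI_w(\psi)\subset M_{m,n}(\R/\Z)$ be the set of $A$ for which \eqref{eq:wsys} is solvable for all large $T$. For $\psi(T)=c/T$ with $c<1$ this set is null, by Davenport and Schmidt \cite{DS} and, in general, Kleinbock and Weiss \cite{KWe}. To describe the finer results, put
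\[
F(T)=1-T\psi(T),\qquad \omega(r)=r\log(1+1/r),\qquad \lambda_d=\tfrac{d(d-1)}2,\qquad \varkappa_d=\lambda_d+d-2 .
\]
For continuous decreasing $\psi$ with $F$ decreasing, Kleinbock, Str\"ombergsson and Yu \cite[Theorem 1.2]{KSY} proved that $\DI_w(\psi)$, $w\in\cW^\circ$, has full measure if
\begin{equation}\label{eq:KSY}
\sum_k k^{-1}F(k)^{d-2}\omega(F(k))^{\lambda_d}
\end{equation}
converges, and is null if \eqref{eq:KSY} diverges and an additional growth condition holds. The case $d=2$ had been settled by Kleinbock and Wadleigh \cite{KWa}. Str\"ombergsson and Yu \cite{SY} removed the additional condition, and weakened the monotonicity of $F$ to
\begin{equation}\label{eq:SY}
F(T')\le C_\psi F(T)\quad\text{for }T\le T'\le 2T,\qquad\text{with some }C_\psi\ge1 .
\end{equation}
See \cite{PRYZ,Z} for related laws for complex numbers and for fractal measures.

These laws concern a one-parameter family of systems, whereas Dirichlet's theorem holds for all $T$ and $w$ at once, that is, for a family with $d-1$ parameters. Kleinbock and Weiss \cite{KWe} studied improvements by a constant factor along arbitrary subsets of this larger parameter space. Our aim is to prove zero-one laws in their setting.

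\subsection{Main results}
For $W\subset\cW$, let $\DI_W(\psi)$ be the set of $A$ for which there is $T_A$ such that \eqref{eq:wsys} is solvable for all $T\ge T_A$ and all $w\in W$. Let $N_W(\ve)$ be the least number of balls of radius $\ve$ covering $W$. We say that a set of matrices is \emph{governed} by a series if it has full measure when the series converges and measure zero when the series diverges.

\begin{thm}\label{thm:W}
Suppose that $0<\psi(T)<1/T$ and that \eqref{eq:SY} holds.
\begin{enumerate}
\item For any non-empty $W$ whose closure lies in $\cW^\circ$, the set $\DI_W(\psi)$ is governed by
\begin{equation}\label{eq:Wseries}
\sum_k k^{-1}N_W\Bigl(\frac{F(k)}{\log k}\Bigr)F(k)^{d-2}\omega(F(k))^{\lambda_d}.
\end{equation}
\item The set $\bigcap_{w\in\cW^\circ}\DI_w(\psi)$ is governed by $\sum_k k^{-1}(\log k)^{d-2}\omega(F(k))^{\lambda_d}$.
\item If $F$ is decreasing, then $\DI_{\cW}(\psi)$ is governed by $\sum_k k^{-1}\omega(F(k))$.
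\end{enumerate}
\end{thm}

The theorems of \cite{KSY} and \cite{SY} are the case of (1) in which $W$ is a point. The series in (3) does not depend on $m$ and $n$: it is the series of Kleinbock and Wadleigh.

\begin{remark}
Take $F(T)=(\log T)^{-\tau}$ with $\tau>0$. Almost every matrix is $\psi$-Dirichlet for a given positive weight exactly when $\tau>1/\varkappa_d$. It is so for every positive weight exactly when $\tau>2/d$, and uniformly over $\cW$ exactly when $\tau>1$. Between the first two thresholds a typical matrix has exceptional weights, and we can say how many.
\end{remark}

\begin{cor}\label{cor:dim}
Let $d\ge3$ and $F(T)=(\log T)^{-\tau}$, where $1/\varkappa_d\le\tau\le2/d$. For almost every $A$, the set $\cE(A)=\{w\in\cW^\circ:A\notin\DI_w(\psi)\}$ is non-empty and has Hausdorff dimension $(d-1-\tau\lambda_d)/(1+\tau)$.
\end{cor}

We now turn to the general setting. Put
\[
\fa=\{t\in\R^d:t_1+\dots+t_m=t_{m+1}+\dots+t_d\},\qquad \fa^+=\fa\cap\R_{\ge0}^d,\qquad \fa^+_\Z=\fa^+\cap\Z^d,
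\]
and write $\lfloor t\rfloor=\min_it_i$. For $t\in\fa^+$ and $r>0$, let $E(t,r)\subset M_{m,n}(\R/\Z)$ be the set of $A$ for which
\begin{equation}\label{eq:sys}
|(Aq-p)_i|<e^{-t_i-r}\quad(1\le i\le m),\qquad |q_j|<e^{t_{m+j}-r}\quad(1\le j\le n)
\end{equation}
has \emph{no} solution. A \emph{family} is any subset $\cF\subset\fa^+\times(0,\frac13]$. Let $\DI(\cF)$ be the set of $A$ for which \eqref{eq:sys} is solvable for all $(t,r)\in\cF$ with $\|t\|$ sufficiently large.

Our most general result makes no assumption on $\cF$. For an integer $j\ge1$, a \emph{cell of level $j$} is a non-empty set of the form
\[
Q=\bigl\{t\in\fa^+:2^j\le\|t\|<2^{j+1},\ t/j\in z+[0,1)^d\bigr\},\qquad z\in\Z^d .
\]
Let $p_Q$ be the outer Lebesgue measure of the union of the sets $E(t,r)$ with $(t,r)\in\cF$, $t\in Q$.

\begin{thm}\label{thm:all}
For every family $\cF$, the set $\DI(\cF)$ has zero or full measure. It is governed by $\sum_Qp_Q$, the sum being over all cells.
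\end{thm}

The next two theorems give explicit criteria. Call a family $\cS$ \emph{separated} if $\|t-t'\|\ge\max\{r,r'\}$ for any two distinct members $(t,r),(t',r')$. Define
\[
\Phi(r)=r^{d-1}\omega(r)^{\lambda_d},\qquad
\Sigma(\cF)=\sup\Bigl\{\sum_{(t,r)\in\cS}\Phi(r):\ \cS\subset\cF\text{ separated}\Bigr\}.
\]

\begin{thm}\label{thm:int}
There is $C_0=C_0(m,n)$ with the following property. Let $\cF$ be a family such that
\begin{equation}\label{eq:away}
\lfloor t\rfloor\ge C_0\log\|t\|\qquad\text{for all $(t,r)\in\cF$ with $\|t\|$ large.}
\end{equation}
Then $\DI(\cF)$ has full measure if $\Sigma(\cF)<\infty$, and measure zero if $\Sigma(\cF)=\infty$. When $d\ge3$, this statement is false for every $C_0<d^{-2}$.
\end{thm}

No regularity of $\cF$ is required here. By the last assertion, \eqref{eq:away} cannot be replaced by the condition $\lfloor t\rfloor\to\infty$ of \cite{KWe}. When the family fills the whole cone, every face of the cone contributes with its own exponent. Let $d(k)$ be the number of non-zero coordinates of $k$.

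\begin{thm}\label{thm:cone}
Let $r:\fa^+\to(0,\frac13]$ be a function such that, for some $C_r\ge1$,
\begin{equation}\label{eq:qd}
r(t+u)\le C_r\,r(t)\qquad\text{whenever $t,u\in\fa^+$ and $\|u\|\le\log(3+\|t\|)$.}
\end{equation}
Let $\cF$ be the graph of $r$. Then $\DI(\cF)$ is governed by
\begin{equation}\label{eq:cone}
\sum_{k\in\fa^+_\Z\smallsetminus\{0\}}\omega(r(k))^{\lambda_{d(k)}}.
\end{equation}
\end{thm}

\begin{remark}
We do not evaluate the series of Theorem \ref{thm:all} in closed form for irregular families close to the walls. The examples in Section \ref{sec:sharp} show that there the answer depends on the fractional parts of the numbers $e^{t_i\pm r}$. We also do not determine the best value of $C_0$.
\end{remark}

\subsection{Discussion of the proofs}
As in \cite{KSY}, we study a shrinking target problem in the space of lattices, now for the full diagonal group. The dynamical input consists of two theorems of Bj\"orklund, Fregoli and Gorodnik \cite{BFG}. They make two targets of size about $r$ almost independent when their parameters are more than a large multiple of $\log(1/r)$ apart.

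For closer parameters we start from an idea of Str\"ombergsson and Yu \cite{SY}: one passes to smaller targets, whose lattices have a vector close to a coordinate axis, and obtains disjointness over a time of order $\log(1/r)$. We use all $d$ axes, so that disjointness holds in every direction of $\fa$. In an arbitrary family, neighbouring targets may have wildly different sizes. We remove those lying near a much larger target, at the cost of at most half of the total measure. After this only boundedly many neighbours of a target can be hit together, and Theorem \ref{thm:int} follows.

Near a wall the relevant measure is no longer Haar measure. It is invariant only under a proper subgroup, and it varies in an infinite collection. Section \ref{sec:wall} proves two estimates that are uniform over this collection. The first bounds the measure of the thickened targets, with a power saving as soon as one leaves a face by a large enough constant distance; it gives Theorem \ref{thm:cone}. The second shows that an arbitrary union of targets has a thin boundary; it gives Theorem \ref{thm:all}.

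\subsection*{Notation and conventions}
We write $\|\cdot\|$ for the supremum norm of a vector and for the corresponding operator norm, and $e_1,\dots,e_d$ for the standard basis. ``Decreasing'' is meant in the weak sense. Implied constants may depend on $m,n$ and on the fixed data ($\psi$, $W$, $C_r$) of the statement being proved. The two \emph{blocks} of indices are $\{1,\dots,m\}$ and $\{m+1,\dots,d\}$. Variances and covariances refer to the probability measure $\Leb$ on $M_{m,n}(\R/\Z)$. Note that $\omega$ is increasing, $\omega\le1$, and $\omega(Cr)\le C\omega(r)$ for $C\ge1$. Also $r^{d^2}=o(\Phi(r))$ as $r\to0$.

\section{Some preliminaries}

\subsection{Dynamical interpretation and smooth approximations}
Let $G=\SL_d(\R)$, let $X$ be the space of unimodular lattices in $\R^d$ with its invariant probability measure $\mu$, and put $\pi(g)=g\Z^d$. Set
\[
\Lambda_A=\{(Aq-p,q):p\in\Z^m,\ q\in\Z^n\},\qquad g_t=\operatorname{diag}(e^{t_1},\dots,e^{t_m},e^{-t_{m+1}},\dots,e^{-t_d}),
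\]
and let $\nu_t$ be the image of $\Leb$ under $A\mapsto g_t\Lambda_A$. Let $K_r\subset X$ be the compact set of lattices having no non-zero vector of norm less than $e^{-r}$. For $t\in\fa^+$, the non-zero vectors of $g_t\Lambda_A$ with $q=0$ have norm at least $1$. Hence
\begin{equation}\label{eq:dani}
E(t,r)=\{A:g_t\Lambda_A\in K_r\},\qquad\text{and}\qquad E(t,r)\subset E(t',r+\|t-t'\|).
\end{equation}
We also use the sets
\[
\tK_r=\bigcup_{u\in\fa,\ \|u\|\le d}g_uK_r,\qquad \cO_\eta=\{h\in G:\|h-1\|<\eta,\ \|h^{-1}-1\|<\eta\}.
\]
Clearly $\cO_\eta K_r\subset K_{r+\eta}$ and $\cO_\eta\tK_r\subset\tK_{r+O(\eta)}$.

Let $\|f\|_{C^\ell}$ be the sum of the suprema of the derivatives of $f$ of order at most $\ell$ along a fixed basis of the Lie algebra of $G$. Then $\|f\circ g_u\|_{C^\ell}\ll e^{2\ell\|u\|}\|f\|_{C^\ell}$. Let $S\subset X$ be a relatively compact Borel set and $0<\eta<1$. Convolving its indicator function $\chi_S$ with a bump function supported in $\cO_\eta$, as in \cite[\S6.3]{KSY}, we obtain $\chi_{S,\eta}\in C_c^\infty(X)$ with
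\[
0\le\chi_{S,\eta}\le\chi_{\cO_\eta S},\qquad \mu(\chi_{S,\eta})=\mu(S),\qquad\|\chi_{S,\eta}\|_{C^\ell}\ll\eta^{-\ell},
\]
and with $\chi_{S,\eta}(\Lambda)=1$ whenever $\cO_\eta\Lambda\subset S$. Applying this to $\cO_{\eta/3}S$ and $\eta/3$ gives $f\in C_c^\infty(X)$ with
\begin{equation}\label{eq:maj}
\chi_S\le f\le\chi_{\cO_\eta S},\qquad\|f\|_{C^\ell}\ll\eta^{-\ell}.
\end{equation}

We need two facts about $K_r$. Both rest on Haj\'os's theorem on lattice tilings by cubes.

\begin{thm}[Kleinbock--Str\"ombergsson--Yu]\label{thm:KSY}
For all sufficiently small $r$ we have $\mu(K_r)\asymp\Phi(r)$. Moreover, every lattice in $K_r$ equals $\pi(g)$ for some $g\in G$ such that $\|g\|\ll1$, all principal minors of $g$ are at least $\frac12$, and $|g_{ab}g_{ba}|\ll r$ for all $a\ne b$.
\end{thm}

The first statement is \cite[Theorem 1.3]{KSY}. The second follows from \cite[Lemmas 4.5 and 4.6]{KSY}. These provide $g$ with $|g_{ab}g_{ba}|\ll r$ which, after a permutation of the indices, lies within any prescribed distance of a unipotent triangular matrix with entries in $[-1,1]$.

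\subsection{Effective equidistribution and decorrelation}
Call $\sigma\subset\{1,\dots,d\}$ \emph{admissible} if it meets both blocks. For such $\sigma$ put
\[
I=\{1,\dots,m\}\smallsetminus\sigma,\qquad J=\{m+1,\dots,d\}\smallsetminus\sigma .
\]
Let $H_\sigma$ be the group of all $h\in G$ whose columns indexed by $I$ and rows indexed by $J$ are those of the identity matrix. If the indices are listed in the order $I,\sigma,J$, then
\[
H_\sigma=\begin{pmatrix}1&*&*\\0&\SL_{|\sigma|}(\R)&*\\0&0&1\end{pmatrix}.
\]
The orbit $H_\sigma\Z^d$ is closed and carries an invariant probability measure $\mu_\sigma$. For $\sigma=\{1,\dots,d\}$ this is $\mu$.

\begin{thm}[{\cite[Theorems 3.3 and 1.4]{BFG}}]
There are $\ell\ge1$ and $\delta>0$ such that the following hold for all $f,f'\in C_c^\infty(X)$. If $\sigma$ is admissible and $t\in\fa^+$ vanishes outside $\sigma$, then
\begin{equation}\label{eq:equi}
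\nu_t(f)=\mu_\sigma(f)+O\bigl(e^{-\delta\min_{i\in\sigma}t_i}\|f\|_{C^\ell}\bigr).
\end{equation}
For all $t,t'\in\fa^+$,
\begin{equation}\label{eq:decor}
\bigl|\Cov\bigl(f(g_t\Lambda_A),f'(g_{t'}\Lambda_A)\bigr)\bigr|\ll e^{-\delta\|t-t'\|}\|f\|_{C^\ell}\|f'\|_{C^\ell}.
\end{equation}
\end{thm}

We fix such $\ell$ and $\delta$. For $\sigma=\{1,\dots,d\}$, the estimate \eqref{eq:equi} is due to Kleinbock and Margulis \cite{KM}. Together with \eqref{eq:maj} and Theorem \ref{thm:KSY} it gives
\begin{equation}\label{eq:upper}
\Leb(E(t,r))\ll\Phi(r)+r^{-\ell}e^{-\delta\lfloor t\rfloor}\qquad(t\in\fa^+,\ r>0).
\end{equation}

\subsection{Separated families}
Let $\cS$ be separated, let $B\subset\fa$ be a ball of radius $R$, and let $\rho\le\min\{R,1\}$. Comparing volumes, and then summing over dyadic ranges of $r$, we get
\begin{equation}\label{eq:count}
\#\{(t,r)\in\cS:t\in B,\ r\ge\rho\}\ll(R/\rho)^{d-1},\qquad
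\sum_{\substack{(t,r)\in\cS\\ t\in B,\ r\le\rho}}\Phi(r)\ll R^{d-1}\omega(\rho)^{\lambda_d}.
\end{equation}
The function $\Sigma$ is monotone and subadditive. By \eqref{eq:count}, it is finite on families with $t$ bounded, and on the family $\cF_*$ of all $(t,r)$ with $r\le(3+\|t\|)^{-d}$. The next lemma is a form of Vitali's covering lemma.

\begin{lem}\label{lem:vitali}
Every family $\cF$ has a separated subfamily $\cS$ such that for each $(t,r)\in\cF$ there is $(t',r')\in\cS$ with $r\le2r'$ and $\|t-t'\|\le2r'$. Moreover $\Sigma(\cF)\ll\sum_{(t',r')\in\cS}\Phi(r')$.
\end{lem}

\begin{proof}
For $i=1,2,\dots$ in turn, add to $\cS$ a maximal set of members with $2^{-i-1}<r\le2^{-i}$ that keeps $\cS$ separated. Maximality gives the first claim. In any other separated subfamily, the members attached to a given $(t',r')$ contribute $O(\Phi(r'))$, by \eqref{eq:count} with $R=\rho=2r'$.
\end{proof}

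\section{Proof of Theorem \ref*{thm:int}}

We take $C_0=2d\max\{C_1,(\ell+d^2)/\delta\}$, with $C_1$ as in Proposition \ref{prop:div} below. If $\|t\|$ is large and $r\ge(3+\|t\|)^{-d}$, then \eqref{eq:away} implies
\begin{equation}\label{eq:deep}
\lfloor t\rfloor\ge\max\{C_1,(\ell+d^2)/\delta\}\log(1/r).
\end{equation}

\subsection{The convergence case}
Suppose $\Sigma(\cF)<\infty$. Discard a bounded range of $t$, and replace each $r$ by $\max\{r,(3+\|t\|)^{-d}\}$. This can only shrink $\DI(\cF)$, and $\Sigma$ stays finite because the new family lies in $\cF\cup\cF_*$. Take $\cS$ from Lemma \ref{lem:vitali}. By \eqref{eq:dani}, each $E(t,r)$ lies in some $E(t',4r')$ with $(t',r')\in\cS$ and $\|t-t'\|\le1$. By \eqref{eq:upper} and \eqref{eq:deep}, $\Leb(E(t',4r'))\ll\Phi(r')$. The Borel--Cantelli lemma now shows that $\DI(\cF)$ has full measure.

\subsection{Smaller targets}
The following construction is a variant of those in \cite[\S3]{KSY} and \cite[\S2]{SY}.

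\begin{lem}\label{lem:target}
For all sufficiently small $r$ there is $\phi_r\in C_c^\infty(X)$ with $0\le\phi_r\le\chi_{K_r}$, $\mu(\phi_r)\asymp\Phi(r)$ and $\|\phi_r\|_{C^\ell}\ll r^{-\ell}$. These functions have the following property: if $u\in\fa$ and $\phi_r(\Lambda)\phi_{r'}(g_u\Lambda)>0$, then
\begin{equation}\label{eq:repel}
\|u\|\le d(r+r')\qquad\text{or}\qquad\|u\|\ge\tfrac14\log(1/r).
\end{equation}
\end{lem}

\begin{proof}
Fix disjoint closed intervals $U_1,\dots,U_{d-1}\subset[\frac13,\frac23]$ of positive length, listed from right to left. For small $\rho$, let $\mathcal G$ be the set of $g\in G$ such that $|g_{ii}-1|\le\rho$ for $i<d$, and
\[
g_{ij}\in\{-\rho^x:x\in U_j\},\qquad0<g_{ji}<\rho/|g_{ij}|\qquad(j<i).
\]
All off-diagonal entries are at most $\rho^{1/3}$ in absolute value. So the product of the entries along any cycle of length at least $2$ is at most $\rho$ in absolute value. Thus, for any choice of the other entries as above, the equation $\det g=1$ determines $g_{dd}$, and $g_{dd}=1+O(\rho)$. Near the identity, $\pi$ is injective and Haar measure is comparable to Lebesgue measure in the entries other than $g_{dd}$. Hence $\mu(\pi(\mathcal G))\asymp\rho^{d-1}(\rho\log(1/\rho))^{\lambda_d}\asymp\Phi(\rho)$.

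Let $g\in\mathcal G$ and $z\in\Z^d\smallsetminus\{0\}$. If $\|z\|\ge2$ then $\|gz\|\ge1$. If $\|z\|=1$, we may assume that the last non-zero entry of $z$ is $1$. Let $j$ be the last index with $z_j=-1$, or $j=0$ if there is none. Let $i$ be the first index after $j$ with $z_i=1$. We have $g_{il}z_l\ge0$ for $l>i$, and if $j\geq 1$ then $g_{ij}z_j=|g_{ij}|\ge\sum_{l<j}|g_{il}|$. Therefore $(gz)_i\ge g_{ii}$. This proves $\pi(\mathcal G)\subset K_{O(\rho)}$.

Now put $\phi_r=\chi_{\pi(\mathcal G),\rho}$ with $\rho=cr$, where $c>0$ is a small constant. If $\phi_r(\Lambda)>0$, then $\Lambda\in K_r$ and $\Lambda=\pi(g)$, where $|g_{ii}-1|\le r$ for all $i$ and $|g_{ij}|\le r^{1/3}$ for $i\ne j$. It remains to prove \eqref{eq:repel}. Since $\det g_u=1$, some diagonal entry of $g_u$, say the $i$th, is at most $e^{-\|u\|/d}$. If $g_u\Lambda\in K_{r'}$, then
\[
e^{-r'}\le\|g_uge_i\|\le\max\{e^{r-\|u\|/d},\,e^{\|u\|}r^{1/3}\},
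\]
which gives \eqref{eq:repel} when $r$ and $r'$ are small.
\end{proof}

\subsection{The divergence case}

\begin{prop}\label{prop:div}
There is $C_1=C_1(m,n)$ with the following property. If $\cS$ is a separated family with $\sum_{\cS}\Phi(r)=\infty$, and $\lfloor t\rfloor\ge C_1\log(1/r)$ for all its members, then $\DI(\cS)$ is null.
\end{prop}

\begin{proof}
Put $D=2(2\ell+d+d^2)/\delta$. Let $\ve>0$ be sufficiently small in terms of $m,n$, and put $C_1=D(1+\log(1/\ve))$. Replace every $r$ by $\ve r$. This can only enlarge $\DI(\cS)$, and the sum still diverges. Writing the members as $a=(t_a,r_a)$, we now have
\begin{equation}\label{eq:norm}
r_a\le\ve,\qquad\lfloor t_a\rfloor\ge D\log(1/r_a),\qquad\|t_a-t_b\|>d(r_a+r_b)\quad(a\ne b).
\end{equation}
Put $Y_a(A)=\phi_{r_a}(g_{t_a}\Lambda_A)$. By \eqref{eq:equi} and \eqref{eq:norm}, $\int Y_a\asymp\Phi(r_a)$.

Say that $b$ \emph{shadows} $a$ if $r_a\le r_b^{2d^2}$ and $\|t_a-t_b\|\le D\log(1/r_a)$. Fix $b$. By \eqref{eq:count}, the members $a$ shadowed by $b$ with $\rho/2<r_a\le\rho$ satisfy
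\[
\sum\Phi(r_a)\ll\log^{d-1}(2/\rho)\,\omega(\rho)^{\lambda_d}\ll\rho^{1/2},
\]
with constants independent of $\ve$. Summing over $\rho=2^{-i}r_b^{2d^2}$, $i\ge0$, gives $O(r_b^{d^2})$. As $\ve$ is small, we obtain
\begin{equation}\label{eq:shadow}
\sum_{a\text{ shadowed by }b}\Phi(r_a)\le\tfrac12\Phi(r_b).
\end{equation}

Fix $T>0$, and let $\cS_0\subset\cS$ be a finite set of members with $\|t_a\|>T$. By \eqref{eq:count}, the sum $M=\sum_{\cS_0}\Phi(r_a)$ can be made arbitrarily large. Let $\cS_1$ consist of the members of $\cS_0$ that are not shadowed by any member of $\cS_0$, and put $Y=\sum_{a\in\cS_1}Y_a$. By \eqref{eq:shadow}, $\int Y\asymp M$. We claim that for each $a\in\cS_1$,
\begin{equation}\label{eq:row}
\sum_{b\in\cS_1,\ r_b\ge r_a}\max\{\Cov(Y_a,Y_b),0\}\ll\Phi(r_a).
\end{equation}

Put $R=D\log(1/r_a)$. By \eqref{eq:decor} and \eqref{eq:count}, the terms with $\|t_a-t_b\|>R$ contribute
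\[
\ll\sum_{N\ge R}(N/r_a)^{d-1}e^{-\delta N}r_a^{-2\ell}\ll r_a^{\delta D/2-2\ell-d}=r_a^{d^2}\ll\Phi(r_a).
\]
Let $\mathcal N$ be the set of the remaining $b$ in \eqref{eq:row}. None of them shadows $a$, so $\log(1/r_b)\ge R/(2d^2D)$ for $b\in\mathcal N$. Suppose that $Y_b(A)Y_{b'}(A)>0$ for distinct $b,b'\in\mathcal N$. Then \eqref{eq:repel} and \eqref{eq:norm} give $\|t_b-t_{b'}\|\ge R/(8d^2D)$. All these points lie in a ball of radius $R$, so $\sum_{b\in\mathcal N}Y_b(A)\ll1$ for every $A$. Hence $\sum_{b\in\mathcal N}\int Y_aY_b\ll\int Y_a$, and \eqref{eq:row} follows.

Summing \eqref{eq:row} over $a$ gives $\Var Y\ll M$. By Chebyshev's inequality, $\Leb\{Y=0\}\ll1/M$. Letting $M\to\infty$, we see that almost every $A$ lies in some $E(t_a,r_a)$ with $\|t_a\|>T$. Since $T$ is arbitrary, $\DI(\cS)$ is null.
\end{proof}

Now let $\cF$ satisfy \eqref{eq:away} and $\Sigma(\cF)=\infty$. After we remove $\cF_*$ and a bounded range of $t$, we still have $\Sigma(\cF)=\infty$, and \eqref{eq:deep} holds for all members. Lemma \ref{lem:vitali} then gives a subfamily to which Proposition \ref{prop:div} applies. So $\DI(\cF)$ is null.

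\subsection{Sharpness of the condition on the walls}\label{sec:sharp}
Let $d\ge3$. For each large integer $l$, let $N$ be the integer part of $l^{1/d^2}$ and put $r=1/(4dN)$. We define $t\in\fa^+$ with both block sums equal to $l$ by prescribing one coordinate and taking the others equal within each block.

If $n\ge2$, prescribe $e^{t_d-r}=N+\frac12$. The last inequality in \eqref{eq:sys} is then equivalent to $|q_n|<N+1$. Since $e^{-dr}(N+1)/(N+\frac12)>1$, Minkowski's theorem gives a solution for every $A$.

If $n=1$, then $m\ge2$, and we prescribe $e^{t_1+r}=N+\frac12$. Suppose $A\in E(t,r)$. The $\Lambda_A$-translates of the box \eqref{eq:sys}, scaled by $\frac12$, then form a packing of density $e^{-dr}$. This packing has period $e_1$, and its boxes have length $1/(N+\frac12)$ in that direction. So each line parallel to $e_1$ meets at most $N$ boxes per period. The density is therefore at most $N/(N+\frac12)<e^{-dr}$, a contradiction.

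In both cases $\DI(\cF)$ contains every matrix, where $\cF$ is the family of these pairs $(t,r)$. On the other hand $\cF$ is separated and $\Phi(r)\gg r^{d^2}\gg1/l$, so $\Sigma(\cF)=\infty$. Finally $\lfloor t\rfloor\sim d^{-2}\log\|t\|$. This completes the proof of Theorem \ref{thm:int}.\qed

\section{Measure estimates near the walls}\label{sec:wall}

For admissible $\sigma$ and $u\in\fa^+$, put $\mu_{\sigma,u}=(g_u)_*\mu_\sigma$. This probability measure is $H_\sigma$-invariant, because $g_u$ normalizes $H_\sigma$. All implied constants in this section are independent of $u$.

\subsection{Reduction to invariant measures}

\begin{lem}\label{lem:split}
Let $L\ge1$ and $k\in\fa^+_\Z$, with $\|k\|/L$ sufficiently large. Then $k=k'+u$ with $k',u\in\fa^+_\Z$, where the support $\sigma$ of $k'$ is admissible and
\[
\|u\|\le d\max_{i\notin\sigma}u_i\ll L
\]
(an empty maximum being $0$). Moreover, with $\eta=e^{-L-\|u\|}$, every relatively compact Borel set $S\subset X$ satisfies
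\begin{equation}\label{eq:transfer}
\nu_k(S)\le\mu_{\sigma,u}(\cO_\eta S)+O(\eta^{d^2}).
\end{equation}
\end{lem}

\begin{proof}
Put $B=(3\ell+d^2)/\delta$ and $R=d+(d+1)B$. One of the intervals $(LR^j,LR^{j+1}]$, $0\le j\le d$, contains no coordinate of $k$. For this $j$ let $\sigma=\{i:k_i>LR^{j+1}\}$. Each block contains a coordinate which is at least $\|k\|/d$, so $\sigma$ is admissible.

Put $u_i=k_i$ for $i\notin\sigma$. Let $u$ vanish on $\sigma$, except for one non-negative coordinate chosen to make the two block sums equal. Then $\|u\|\le d\max_{i\notin\sigma}u_i\le dLR^j$, and $k'=k-u$ satisfies
\[
k'_i\ge(R-d)LR^j\ge B(L+\|u\|)\qquad(i\in\sigma).
\]
Take $f$ as in \eqref{eq:maj}, and apply \eqref{eq:equi} to $k'$ and $f\circ g_u$. The error is $O(\eta^{\delta B}e^{2\ell\|u\|}\eta^{-\ell})=O(\eta^{d^2})$.
\end{proof}

Put $Z=\bigoplus_{i\in I}\Z e^{u_i}e_i$ and $Z^*=\bigoplus_{j\in J}\Z e^{u_j}e_j$. For $R\ge1$ and $\rho>0$, let $V(R,\rho)$ be the set of lattices containing a vector $v\notin Z$ with $\|v\|<R$ and $\min_{b\in\sigma}|v_b|<\rho$. Define $V^*(R,\rho)$ in the same way, using the dual lattice and $Z^*$.

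\begin{lem}\label{lem:first}
Both $V(R,\rho)$ and $V^*(R,\rho)$ have $\mu_{\sigma,u}$-measure $O_R(\rho)$.
\end{lem}

\begin{proof}
Let $t=t'+u$, where $t'\in\fa^+$ has support $\sigma$ and $\min_{i\in\sigma}t'_i\to\infty$. The set $V=V(R,\rho)$ is open, so \eqref{eq:equi} gives $\mu_{\sigma,u}(V)\le\liminf\nu_t(V)$.

Eventually every vector of $g_t\Lambda_A$ with $q=0$ and norm less than $R$ lies in $Z$. For fixed $q\ne0$, the point $Aq$ is uniformly distributed in $\R^m/\Z^m$. Let $s$ be the common block sum of $t$. The condition $\|v\|<R$ allows $O_R(e^s)$ values of $q$, and for each of them it holds with probability $O_R(e^{-s})$. The further condition $|v_b|<\rho$ multiplies the bound on the probability by $O(\rho)$ if $b\le m$. It multiplies the bound on the number of $q$ by $O(\rho+e^{-t_b})$ if $b>m$. Since $t_b\to\infty$ for $b\in\sigma$, the estimate for $V$ follows.

The dual of $g_t\Lambda_A$ has the same form, with the blocks exchanged and $A$ replaced by minus its transpose. This gives the estimate for $V^*$.
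\end{proof}

\subsection{Measure of the thickenings}

\begin{prop}\label{prop:wall}
There is $C_2=C_2(m,n)>0$ such that for all admissible $\sigma$, all $u\in\fa^+$ and all $r>0$,
\[
\mu_{\sigma,u}(\tK_r)\ll\omega(r)^{\lambda_{|\sigma|}},\qquad\text{and}\qquad
\mu_{\sigma,u}(\tK_r)\ll r^{1/2}\omega(r)^{\lambda_{|\sigma|}}\quad\text{if }\max_{i\notin\sigma}u_i\ge C_2 .
\]
\end{prop}

\begin{proof}
We may assume that $r$ is small. By Theorem \ref{thm:KSY} there is a constant $C$ such that $\tK_r\subset\pi(\Omega)$, where $\Omega$ is the set of $g\in G$ with $\|g\|\le C$, all principal minors at least $1/C$, and $|g_{ab}g_{ba}|\le Cr$ for $a\ne b$. Fix a compact symmetric neighbourhood $H_0$ of the identity in $H_\sigma$, independent of $r$, so small that all principal minors are at least $1/(2C)$ on $H_0\Omega$.

Lift $\mu_{\sigma,u}$ to $G$ by setting $\hat\mu(S)=\int\#(S\cap\pi^{-1}\Lambda)\,d\mu_{\sigma,u}(\Lambda)$. Then $\hat\mu$ is left $H_\sigma$-invariant, and $\hat\mu(S)\asymp\mu_{\sigma,u}(\pi(S))$ for $S$ inside a fixed compact set. Write $|\cdot|$ for Haar measure on $H_\sigma$. By invariance and Fubini's theorem, for $S\subset\Omega$,
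\begin{equation}\label{eq:fub}
\hat\mu(S)\ll\hat\mu(H_0S)\sup_{g\in H_0S}|\{h\in H_0:hg\in S\}|.
\end{equation}

We next choose coordinates on the slices in \eqref{eq:fub}. Let $P=\{(a,b):a\notin J,\ b\notin I\}$. The group $H_\sigma$ is the hypersurface $\det h=1$ in the affine space with coordinates $(h_{ab})_{(a,b)\in P}$, and on $H_0$ Haar measure is comparable to surface measure. Fix $g\in H_0\Omega$ and put $y=hg$. Let a prime denote the principal submatrix with indices outside $I$.

The map $(h_{ab})_P\mapsto(y_{ab})_P$ is affine, and its linear part multiplies each row by $g'$. It is therefore bi-Lipschitz with uniform constants. The rows of $y$ indexed by $J$ are those of $g$. Since $y'=h'g'$ and $\det h=\det h'$, the hypersurface becomes $\det y'=\det g'$. Fix $c\in\sigma$. This equation is linear in $y_{cc}$, and the coefficient of $y_{cc}$ is a principal minor of $y$. So the part of the hypersurface where $y\in\Omega$ is a graph with bounded gradient over the coordinates
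\[
y_{ab},\qquad(a,b)\in P\smallsetminus\{(c,c)\}.
\]
Thus the slices can be bounded by their Lebesgue measure in these coordinates. All the coordinates are bounded, and each of the $\lambda_{|\sigma|}$ pairs $\{a,b\}\subset\sigma$ satisfies $|y_{ab}y_{ba}|\le Cr$. Hence each slice has measure $O(\omega(r)^{\lambda_{|\sigma|}})$. Taking $S=\Omega$ proves the first estimate.

For the second, let $S_1$ be the set of $y\in\Omega$ such that $|y_{ab}|\le r^{1/2}$ for some $(a,b)\in P\smallsetminus\sigma^2$, and put $S_2=\Omega\smallsetminus S_1$. On $S_1$ one more coordinate is restricted, so \eqref{eq:fub} gives $\hat\mu(S_1)\ll r^{1/2}\omega(r)^{\lambda_{|\sigma|}}$. By \eqref{eq:fub} again, it remains to show that $\hat\mu(H_0S_2)\ll r^{1/2}$.

On $S_2$ we have $|y_{ba}|\le Cr^{1/2}$ for all $(a,b)\in P\smallsetminus\sigma^2$. This says that $y$ is within $O(r^{1/2})$ of a matrix which is block upper triangular for the order $I,\sigma,J$. The same is then true of every $g\in H_0S_2$, and of $g^{-1}$. Fix a constant $R$ exceeding the absolute values of all entries of such $g$ and $g^{-1}$, and put $C_2=\log(2R)$. Suppose that $u_i\ge C_2$ for some $i\notin\sigma$.

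If $i\in I$, consider the vector $ge_i\in\pi(g)$. Its coordinates in $\sigma$ are $O(r^{1/2})$, and it is not in $Z$ because $0<g_{ii}<e^{u_i}$. So $\pi(g)\in V(R,O(r^{1/2}))$. If $i\in J$, consider the $i$th row of $g^{-1}$, which belongs to the dual lattice. Its coordinates in $\sigma$ are $O(r^{1/2})$. Its $i$th coordinate is a principal minor of $g$, and so lies in $(0,e^{u_i})$. Thus $\pi(g)\in V^*(R,O(r^{1/2}))$. In either case Lemma \ref{lem:first} gives $\hat\mu(H_0S_2)\ll r^{1/2}$.
\end{proof}

\subsection{Smooth approximation of arbitrary unions}

\begin{prop}\label{prop:smooth}
Let $k\in\fa^+_\Z$ have sufficiently large norm. Let $\cF$ be any family whose members satisfy $\|t-k\|\le d$, and put $E=\bigcup_{\cF}E(t,r)$. Then there is $f\in C_c^\infty(X)$, with $0\le f\le1$ and $\|f\|_{C^\ell}\le\|k\|^{O(1)}$, such that
\begin{enumerate}
\item $f(g_k\Lambda_A)=0$ for all $A\notin E$;
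\item $f(g_k\Lambda_A)=1$ for all $A\in E$ outside a set of measure $O(\|k\|^{-d})$.
\end{enumerate}
The constants do not depend on $\cF$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:split} with $L=4d\log\|k\|$. This gives $\sigma$, $u$ and $\eta$, with $\|k\|^{-O(1)}\le\eta\le\|k\|^{-4d}$. By \eqref{eq:transfer} and Proposition \ref{prop:wall}, $\nu_k(\tK_{\sqrt\eta})\ll\omega(\sqrt\eta)\ll\|k\|^{-d}$. We may therefore discard all members with $r\le\sqrt\eta$.

For $\cB\subset\R_{>0}^d$, let $S(\cB)$ be the set of lattices which, for some $s\in\cB$, have no non-zero point in the box $\prod_a(-s_a,s_a)$. To $(t,r)\in\cF$ attach the vector $s$ given by
\[
s_a=e^{k_a-t_a-r}\quad(a\le m),\qquad s_a=e^{t_a-k_a-r}\quad(a>m,\ a\in\sigma),\qquad s_a=e^{-k_a}\bigl(\lceil e^{t_a-r}\rceil-\tfrac12\bigr)\quad(a\in J).
\]
Let $\cB$ be the set of these vectors. The rounding does not change the integer solutions of \eqref{eq:sys}, so $A\in E$ if and only if $g_k\Lambda_A\in S(\cB)$. Since $k_a=u_a$ for $a\notin\sigma$, every $s$ in the closure $\overline\cB$ satisfies
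\begin{equation}\label{eq:sides}
s_a\asymp1\ \text{ for all }a,\qquad s_a\le e^{u_a-\sqrt\eta}\ \text{ for }a\in I,\qquad s_a\in e^{-u_a}(\Z+\tfrac12)\ \text{ for }a\in J.
\end{equation}

The sets $S_x=S(e^x\overline\cB)$ are compact, and $S_x\subset S(\cB)\subset S_0$ for $x>0$. There is $\xi\asymp\eta$ such that $\cO_\eta S_x\subset S_{x-\xi}$ for $|x|\le1$. Put $f=\chi_{S_{2\xi},\eta}$. This function has the required norm, vanishes outside $S_\xi$, and equals $1$ on $S_{3\xi}$. In particular (1) holds. Also $\cO_\eta(S_0\smallsetminus S_{3\xi})\subset S_{-\xi}\smallsetminus S_{4\xi}$. By \eqref{eq:transfer}, (2) will follow from
\begin{equation}\label{eq:bdry}
\mu_{\sigma,u}(S_{-\xi}\smallsetminus S_{4\xi})\ll\xi^{1/2}.
\end{equation}

Pass from $e^{-\xi}\overline\cB$ to $e^{4\xi}\overline\cB$ by multiplying one coordinate at a time by $e^{5\xi}$. Let $\cB'$ and $\cB''$ be the sets before and after the step in the coordinate $a$, and put $D=S(\cB')\smallsetminus S(\cB'')$. It suffices to show that $\mu_{\sigma,u}(D)\ll\xi^{1/2}$.

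Suppose $a\in J$. For lattices in the support of $\mu_{\sigma,u}$, the $a$th coordinates of all vectors lie in $e^{-u_a}\Z$. By \eqref{eq:sides}, and since $\xi\ll e^{-L}e^{-u_a}$, the $a$th side does not cross this set during the step. So $D$ is null.

Suppose $a\notin J$. Choose $b\in\sigma\smallsetminus\{a\}$, and let $h_x\in H_\sigma$ be the map $v\mapsto v+xv_be_a$. By invariance,
\[
\mu_{\sigma,u}(D)=\int\bigl|\{x\in[0,1]:h_x\Lambda\in D\}\bigr|\,d\mu_{\sigma,u}(\Lambda).
\]
Only lattices $\Lambda$ in a fixed compact set contribute. Only vectors of norm less than a constant $R$ can be moved by $h_x$ into one of our boxes, and each such $\Lambda$ has $O(1)$ of these vectors. The non-zero vectors of $Z$ are fixed by $h_x$. By \eqref{eq:sides} they lie in none of the boxes, because $4\xi\le\sqrt\eta$.

Fix such a lattice $\Lambda$ outside $V(R,\xi^{1/2})$. For $s\in\cB'$, let $\Pi(s)$ be the set of $v\in\Lambda\smallsetminus Z$ with $\|v\|<R$ and $|v_c|<s_c$ for all $c\ne a$. Only $O(1)$ different sets $\Pi$ occur. For each of them put $s_\Pi=\inf\{s_a:s\in\cB',\ \Pi(s)=\Pi\}$. If $h_x\Lambda\in D$, then for some non-empty $\Pi$,
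\[
s_\Pi\le\min_{v\in\Pi}|v_a+xv_b|\le e^{5\xi}s_\Pi .
\]
Indeed, the left inequality holds for some $\Pi$ because $h_x\Lambda\in S(\cB')$. The right one holds for all $\Pi$ because $h_x\Lambda\notin S(\cB'')$. Every $v\in\Pi$ has $|v_b|\ge\xi^{1/2}$, so $x$ is confined to $O(1)$ intervals of length $O(\xi^{1/2})$. By Lemma \ref{lem:first}, the excluded lattices have measure $O(\xi^{1/2})$. This proves \eqref{eq:bdry}.
\end{proof}

\section{Proofs of Theorems \ref*{thm:all} and \ref*{thm:cone}}

We use the following observation in both proofs:
\begin{equation}\label{eq:round}
\text{for each $t\in\fa^+$ there is $k\in\fa^+_\Z$ with $t-k\in\fa^+$ and $\|t-k\|\le d$.}
\end{equation}
To find $k$, round all coordinates down. Then lower coordinates in the block with the larger sum until the two sums agree.

\subsection{Proof of Theorem \ref*{thm:all}}
The convergence case is the Borel--Cantelli lemma. Suppose that $\sum_Qp_Q=\infty$.

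Let $Q$ be a cell of large level $j$, and choose $t_Q\in Q$. For each of the $O(j^d)$ points $k\in\fa^+_\Z$ within distance $d$ of $Q$, apply Proposition \ref{prop:smooth} to $\{(t,r)\in\cF:t\in Q,\ \|t-k\|\le d\}$, and call the resulting function $f_{Q,k}$. Put
\[
f_Q=1-\prod_k\bigl(1-f_{Q,k}\circ g_{k-t_Q}\bigr)\in C_c^\infty(X),\qquad Y_Q(A)=f_Q(g_{t_Q}\Lambda_A).
\]
All factors take values in $[0,1]$, so Leibniz's rule gives $\|f_Q\|_{C^\ell}\le2^{Cj}$ for a constant $C$. If $Y_Q(A)>0$, then $A\in E(t,r)$ for some $(t,r)\in\cF$ with $t\in Q$. Moreover, by \eqref{eq:round}, $\int Y_Q\ge p_Q-O(\sum_k\|k\|^{-d})$. Each $k$ occurs for $O(1)$ cells, and $\fa$ has dimension $d-1$. Hence the errors are summable, and $\sum_Q\int Y_Q=\infty$.

Let $M$ be a large integer, and divide the cells into classes according to $j\bmod2$ and $z\bmod M$. The sum diverges over one of these finitely many classes. Consider two distinct cells in that class, with large levels $j'\le j$. Their distance is at least $(M-1)j$: this is clear if $j'=j$, and otherwise the distance is at least $2^{j-1}$. There are $O(2^{2dj})$ such pairs for each $j$. By \eqref{eq:decor},
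\[
\sum_{Q\ne Q'}|\Cov(Y_Q,Y_{Q'})|\ll\sum_j2^{2(d+C)j}e^{-\delta(M-1)j}<\infty
\]
when $M$ is large enough. Thus any finite sum $Y$ of functions $Y_Q$ of large level from this class satisfies $\Var Y\le\int Y+O(1)$. By Chebyshev's inequality, almost every $A$ has $Y_Q(A)>0$ for cells of arbitrarily large level. So $\DI(\cF)$ is null.\qed

\subsection{The convergence case of Theorem \ref*{thm:cone}}
Iterating \eqref{eq:qd} gives
\begin{equation}\label{eq:qd2}
r(t+u)\ll r(t)\qquad\text{whenever $t,u\in\fa^+$ and $\|u\|\ll\log(3+\|t\|)$.}
\end{equation}
Suppose that \eqref{eq:cone} converges. Replacing $r(t)$ by $\max\{r(t),(3+\|t\|)^{-d}\}$ preserves both \eqref{eq:qd} and the convergence, so we assume that $r(t)\ge(3+\|t\|)^{-d}$. For $t$ and $k$ as in \eqref{eq:round}, we have $E(t,r(t))\subset\{A:g_k\Lambda_A\in\tK_{Cr(k)}\}$ with a constant $C$. It suffices to prove that $\sum_k\nu_k(\tK_{Cr(k)})<\infty$.

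For large $k$, apply Lemma \ref{lem:split} with $L=\log(1/r(k))\ll\log\|k\|$, and write $k=k'+u$. Then $\eta\le r(k)$. Since $\|u\|\ll L$, we have $r(k)^{1/2}\le e^{-c\|u\|}$ for a constant $c>0$, and $r(k)\ll r(k')$ by \eqref{eq:qd2}. Combine \eqref{eq:transfer} with the first estimate of Proposition \ref{prop:wall} if $\|u\|<dC_2$, and with the second otherwise. In both cases
\[
\nu_k(\tK_{Cr(k)})\ll e^{-c\|u\|}\omega(r(k))^{\lambda_{d(k')}}\ll e^{-c\|u\|}\omega(r(k'))^{\lambda_{d(k')}}.
\]
The pair $(k',u)$ determines $k$, and the right side is summable over all pairs. The Borel--Cantelli lemma finishes the proof.

\subsection{The divergence case of Theorem \ref*{thm:cone}}
Choose a minimal $\sigma$ such that the part of \eqref{eq:cone} over the points with support $\sigma$ diverges. If $t$ vanishes outside $\sigma$, then any solution of \eqref{eq:sys} has $q_j=0$ whenever $m+j\notin\sigma$. It therefore solves the corresponding system for the submatrix of $A$ indexed by $\sigma$. Passing to that submatrix, we may assume that $\sigma=\{1,\dots,d\}$. Then the part of \eqref{eq:cone} with $d(k)<d$ converges.

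Put $\rho_k=r(k)/C_r$. Call a point $k$ with $d(k)=d$ \emph{good} if $\lfloor k\rfloor\ge2C_1\log(1/\rho_k)$, and \emph{bad} otherwise. We claim that the bad points make a finite contribution to \eqref{eq:cone}. We may ignore those with $r(k)<\|k\|^{-d}$. For the others,
\[
x:=\lfloor k\rfloor\ll\log(1/r(k))\ll\log\|k\|.
\]
Choose $i$ with $k_i=x$ and $j$ in the other block, and put $k'=k-x(e_i+e_j)\in\fa^+_\Z$. For large $k$ we have $k'\ne0$ and $d(k')<d$. By \eqref{eq:qd2},
\[
\omega(r(k))^{\lambda_d}\le\omega(r(k))^{1+\lambda_{d(k')}}\ll e^{-cx}\omega(r(k'))^{\lambda_{d(k')}}
\]
for some $c>0$. This is summable over $k',x,i,j$, which proves the claim.

For each good $k$, choose $\gg\rho_k^{1-d}$ points $t\in\fa$, at mutual distances at least $\rho_k$, with $k_i-\frac12\le t_i\le k_i$ for all $i$. As $k$ varies, the pairs $(t,\rho_k)$ form a separated family $\cS$. It satisfies $\lfloor t\rfloor\ge C_1\log(1/\rho_k)$ and
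\[
\sum_\cS\Phi(\rho_k)\gg\sum_{k\text{ good}}\omega(r(k))^{\lambda_d}=\infty .
\]
By \eqref{eq:qd} we have $\rho_k\le r(t)$, so $\DI(\cF)\subset\DI(\cS)$. The latter set is null by Proposition \ref{prop:div}.\qed

\section{Proof of Theorem \ref*{thm:W}}

Replacing $F$ by $\min\{F,\frac14\}$ preserves the hypotheses, changes the terms of the three series by bounded factors, and can only enlarge the sets in question. If one of the series converges, then $F\to0$ by \eqref{eq:SY}, so the replacement has no effect for large $T$. We may thus assume that $F\le\frac14$. Put
\[
\varrho(s)=-\tfrac1d\log(1-F(e^s)),\qquad\text{so that}\quad\varrho(s)\asymp F(e^s),\quad d\varrho(s)\le\tfrac13 .
\]
For $T=e^s$, the system \eqref{eq:wsys} is exactly \eqref{eq:sys} with $r=\varrho(s)$ and $t=t(s,w)\in\fa$, where
\[
t_i=\alpha_i(s+dr)-r\quad(1\le i\le m),\qquad t_{m+j}=\beta_js+r\quad(1\le j\le n).
\]
Note that $\|t(s,w)-sw\|\le d\varrho(s)$.

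\subsection{Compact sets of weights}
Let $W$ be as in (1). The pairs $(t(s,w),\varrho(s))$, with $w\in W$ and $s$ large, form a family $\cF$ satisfying \eqref{eq:away}, and $\DI(\cF)=\DI_W(\psi)$. By Theorem \ref{thm:int}, we only need to estimate $\Sigma(\cF)$.

For a large integer $l$, let $\cF_l$ be the part of $\cF$ with $l\le s\le l+1$. By \eqref{eq:SY}, its members satisfy $\varrho(l+1)\ll r\ll\varrho(l)$. Put $M_l=\{sw:l\le s\le l+1,\ w\in W\}$. On this set $\|sw-s'w'\|\asymp|s-s'|+l\|w-w'\|$. So its covering number at a scale $\rho\ll1$ is comparable to $\rho^{-1}N_W(\rho/l)$. Define
\[
\Gamma_l(\rho)=\rho^{-1}N_W(\rho/l)\Phi(\rho).
\]
Since $W$ lies in an affine space of dimension $d-2$,
\begin{equation}\label{eq:Gamma}
\Gamma_l(\rho)\ll\bigl(\omega(\rho)/\omega(\rho')\bigr)^{\lambda_d}\,\Gamma_l(\rho')\quad\text{for }\rho\ll\rho',\qquad\text{and}\qquad\Gamma_{l+1}\asymp\Gamma_l .
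\end{equation}
We claim that
\begin{equation}\label{eq:sandwich}
\Gamma_{l+1}(\varrho(l+1))\ll\Sigma(\cF_l)\ll\Gamma_l(\varrho(l)).
\end{equation}

In a separated subfamily of $\cF_l$, the members with $\rho/2<r\le\rho$ have $t$ within $d\rho$ of $M_l$. They therefore contribute $O(\Gamma_l(\rho))$. Summing over dyadic $\rho\ll\varrho(l)$ and using \eqref{eq:Gamma} gives the upper bound.

For the lower bound, take $\cS\subset\cF_l$ from Lemma \ref{lem:vitali}, and put $\rho=\varrho(l+1)$. Balls with centres $t$ and radii $O(r)$, for $(t,r)\in\cS$, cover $M_l$. Each of them is covered by $O((r/\rho)^{d-1})$ balls of radius $\rho$. Hence $\sum_\cS r^{d-1}\gg\rho^{d-2}N_W(\rho/l)$. As $\omega(r)\gg\omega(\rho)$, this proves \eqref{eq:sandwich}.

The parameters $t$ of $\cF_l$ and $\cF_{l'}$ are at distance at least $1$ once $|l-l'|$ exceeds a constant. Thus $\Sigma(\cF)$ is finite exactly when $\sum_l\Sigma(\cF_l)$ is. By \eqref{eq:Gamma}, the part of \eqref{eq:Wseries} with $e^l\le k<e^{l+1}$ also lies between the two bounds in \eqref{eq:sandwich}. This proves (1).

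\subsection{Every positive weight}\label{sec:baire}
We always have $N_W(\ve)\ll\ve^{2-d}$ for $\ve\le1$. So the convergence case of (2) follows from (1), by exhausting $\cW^\circ$ with compact sets. For the divergence case we prove the following statement.

\smallskip
$(*)$ \emph{Let $W\subset\cW^\circ$ be non-empty and compact, and suppose that \eqref{eq:Wseries} diverges for every non-empty relatively open subset of $W$. Then for almost every $A$ there is $w\in W$ with $A\notin\DI_w(\psi)$.}
\smallskip

Let $\psi_1$ correspond to $F/(2C_\psi)$. By (1), almost every $A$ lies outside $\DI_U(\psi_1)$ for every $U$ in a countable base of $W$. Fix such an $A$. Suppose that the system for $\psi_1$ has no solution at $(T,w)$. If $T'$ is slightly smaller than $T$, then by \eqref{eq:SY},
\[
\psi(T')\le(1-F(T)/C_\psi)/T'<\psi_1(T).
\]
So all the bounds in \eqref{eq:wsys} for $(\psi,T',w)$ are strictly smaller than those for $(\psi_1,T,w)$. This persists when $w$ is replaced by a nearby weight in the first triple. Consequently, for each $N$, the set of $w\in W$ for which \eqref{eq:wsys} has no solution at some $T>N$ contains a dense open subset of $W$. Baire's theorem gives $(*)$.

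If $W$ is a closed ball in $\cW^\circ$, then every non-empty relatively open $U\subset W$ has $N_U(\ve)\asymp_U\ve^{2-d}$. So $(*)$ completes the proof of (2).

\subsection{All weights uniformly}
For the weight with $\alpha_1=\beta_1=1$, a solution of \eqref{eq:wsys} solves the one-dimensional system for the entry $A_{11}$. Hence the divergence case of (3) follows from (1) with $m=n=1$.

Now suppose that $\sum_l\omega(\varrho(l))<\infty$, which is equivalent to the convergence of the series in (3). If \eqref{eq:wsys} has no solution at $(e^s,w)$, then $A\in E(sw,d\varrho(s))$, because the box defining the latter set is smaller. Put $r(t)=d\varrho(t_1+\dots+t_m)$ where this is defined, and $r(t)=\frac13$ elsewhere. This function is decreasing, so it satisfies \eqref{eq:qd}.

By monotonicity, $\omega(\varrho(l))\ll1/l$. For $2\le j\le d$ there are $O(l^{j-2})$ points $k\in\fa^+_\Z$ with block sum $l$ and $d(k)=j$. Since $\lambda_j\ge j-1$, their contribution to \eqref{eq:cone} is
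\[
\ll l^{j-2}\omega(\varrho(l))^{j-1}\ll\omega(\varrho(l)).
\]
So \eqref{eq:cone} converges, and Theorem \ref{thm:cone} shows that $\DI_\cW(\psi)$ has full measure.\qed

\subsection{Proof of Corollary \ref*{cor:dim}}
Put $\gamma=(d-1-\tau\lambda_d)/(1+\tau)\in[0,d-2]$. By Theorem \ref{thm:W}(2), $\cE(A)$ is non-empty for almost every $A$.

For the upper bound, fix a compact $W\subset\cW^\circ$. Cover $M_l$ by $O(l^{d-2+\tau(d-1)})$ balls of radius $l^{-\tau}$ centred in $M_l$. Suppose that \eqref{eq:wsys} has no solution at $(e^s,w)$, where $sw\in M_l$ lies in the ball with centre $t$. Then $A\in E(t,O(l^{-\tau}))$, and by \eqref{eq:upper} this event has probability $O(\Phi(l^{-\tau}))$. The weights belonging to one ball form a set of diameter $O(l^{-1-\tau})$. For $x>\gamma$, the expected sum of the $x$th powers of these diameters, over the balls whose event occurs, is
\[
\ll\sum_l l^{d-2-\tau\lambda_d-(1+\tau)x}\log^{\lambda_d}l<\infty .
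\]
Hence $\dim_H\cE(A)\le\gamma$ for almost every $A$.

For the lower bound we use a codimension argument, in the spirit of the theory of limsup random fractals \cite{KPX}. We may assume that $\gamma>0$. Choose $y$ with
\[
\frac{\tau\varkappa_d-1}{1+\tau}=d-2-\gamma<y<d-2 .
\]
Let $W\subset\cW^\circ$ be a strongly separated self-similar set of dimension $y$. For each non-empty relatively open subset of $W$, the series \eqref{eq:Wseries} dominates a multiple of $\sum_l l^{(1+\tau)y-\tau\varkappa_d}=\infty$. By $(*)$, for every small translation $z$ within the affine span of $\cW$, the set $\cE(A)$ meets $W+z$ for almost every $A$.

The set of pairs $(A,z)$ with this property is analytic, hence measurable. By Fubini's theorem, $\cE(A)-W$ has positive $(d-2)$-dimensional measure for almost every $A$. Since $W$ has box dimension $y$,
\[
d-2\le\dim_H(\cE(A)\times W)\le\dim_H\cE(A)+y .
\]
Letting $y$ decrease to $d-2-\gamma$ along a sequence finishes the proof.\qed

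\end{document}
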